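\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbf T}
\newcommand{\intc}{\underline{c}}
\newcommand{\CZ}{\mathcal C_{\mathcal Z}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\UZc}{\mathbb U_{\mathcal Z,\underline{c}}}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\west}{\mathsf w}
\newcommand{\east}{\mathsf e}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
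\newtheorem*{introdef}{Definition}
\newtheorem*{introremark}{Remark}

\begin{document}

\title{Clusters and faces of the continuous associahedron of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulkarni, Matherne, Mousavand, and Rock asked whether every $\TT$-cluster has a solution in their continuous associahedron, and when this solution is unique. We answer both questions in full. A solution always exists. It is unique exactly when the cluster has no window, and clusters with windows occur for every zigzag. We then classify all closed faces of the continuous associahedron, under a mild condition that holds for every integrable deformation and cannot be dropped. The vertices are not in bijection with the $\TT$-clusters. They are in bijection with the clusters of a completion, and the closed faces correspond to the intersections of these completed clusters.
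\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The faces of an associahedron record the dissections of a convex polygon. In terms of cluster algebras of type $A$, its vertices are clusters, its edges are mutations, and its faces are compatible sets of cluster variables \cite{CFZ02}. In the realization of \cite{ABHY18}, extended in \cite{BMDMTY24,PPPP23}, it is the set of nonnegative solutions of the deformed mesh relations. These relations were read as a wave equation in \cite{AHST22}, where a continuum limit was considered.

Kulkarni, Matherne, Mousavand, and Rock \cite{KMMR} defined a continuous associahedron $\UZc$ directly from the continuous derived category $\mathcal D$ of \cite{IT15}. It depends on a zigzag $\mathcal Z$ and a positive function $\intc$, and its coordinates are indexed by the indecomposables of a subcategory $\CZ$. They proved that $\UZc$ is convex and that a solution vanishing on a $\TT$-cluster lies on its boundary. For $\TT$-clusters assumed to have unique solutions, they also related mutations to line segments \cite[Theorems 6.7, 6.9, and 6.11]{KMMR}. Two problems remained.
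\begin{itemize}
\item Does every $\TT$-cluster have a solution, and which ones have exactly one? This is \cite[Question 6.3]{KMMR}. Existence and uniqueness were shown there for zigzags, for certain smooth curves, and for the clusters used to embed finite associahedra. We know of no later progress.
\item What are the vertices and faces of $\UZc$? A boundary point need not be a vertex, so the results above do not say whether $\UZc$ is a cluster polytope in the classical sense.
\end{itemize}
This paper addresses both.

\subsection{Solutions of $\TT$-clusters}

For $Z\in\mathcal Z$, let $R_Z$ be the tilting rectangle with left corner $Z$ and right corner $Z[1]$. An object $E\in R_Z$ determines two smaller rectangles, one running from $Z$ to $E$ and one from $E$ to $Z[1]$. For a set $B$ of objects, let $B_Z^\downarrow$ and $B_Z^\uparrow$ be the unions of the rectangles of the first and second kind, over all $E\in B\cap R_Z$.

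\begin{introdef}[Definition \ref{def:window}]
A \emph{window} of $B$ is a tilting rectangle in some $R_Z$ whose interior misses $B_Z^\downarrow\cup B_Z^\uparrow$.
\end{introdef}

\begin{thm}[Theorems \ref{thm:existence} and \ref{thm:range}, Example \ref{xmp:window}]\label{thm:intro:solutions}
Let $\mathcal Z$ be any zigzag and $\intc$ any positive permissible function. Let $\mathcal T$ be a $\TT$-cluster.
\begin{enumerate}
\item There is a solution $\Phi\in\UZc$ vanishing on $\mathcal T$.
\item For $Z\in\mathcal Z$, the values $\Phi(Z)$ of these solutions fill the closed interval from $\int_{\mathcal T_Z^\downarrow}\intc$ to $\int_{R_Z\setminus\mathcal T_Z^\uparrow}\intc$.
\item The solution is unique if and only if $\mathcal T$ has no window. In that case it is a vertex of $\UZc$.
\end{enumerate}
For every $\mathcal Z$ there are $\TT$-clusters with a window.
\end{thm}

In particular, uniqueness does not depend on $\intc$. We also show that the normal fan of $\UZc$ is the fan of $g_{\mathcal Z}$-vectors (Proposition \ref{prop:fan}), as was hoped for in \cite[Remark 6.6]{KMMR}.

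\subsection{The faces of the continuous associahedron}

The expected bijection between vertices and $\TT$-clusters fails in both directions. A $\TT$-cluster with a window gives a face of positive dimension, and some vertices vanish on no $\TT$-cluster (Example \ref{xmp:dyadic}). The reason is that $\CZ$ has too few objects.

We identify the indecomposables of $\CZ$ with closed subintervals of $[0,2\pi]$, viewed as chords of an infinite polygon. We then admit all nonempty subintervals, including the open and half-open ones. A maximal compatible set of these chords is a \emph{completed cluster} (Definition \ref{def:completed}). Call $\intc$ \emph{regular} if its integrals over thin tilting rectangles are uniformly small (Definition \ref{def:regular}). Every function that is integrable on $\CZ$, and so every bounded one, is regular. For regular $\intc$, each solution extends to all chords by taking limits.

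\begin{thm}[Theorem \ref{thm:faces}, Corollary \ref{cor:edges}]\label{thm:intro:faces}
Let $\mathcal Z$ be any zigzag and let $\intc$ be regular.
\begin{enumerate}
\item Each completed cluster $\A$ has a unique solution $\Phi_\A$, given by $\Phi_\A(Z)=\int_{\A_Z^\downarrow}\intc$. The map $\A\mapsto\Phi_\A$ is a bijection onto the vertices of $\UZc$.
\item Taking common zeros is an order-reversing bijection from the nonempty closed faces of $\UZc$ to the intersections of nonempty families of completed clusters.
\item Two distinct vertices $\Phi_\A$ and $\Phi_{\A'}$ span an edge if and only if no third completed cluster contains $\A\cap\A'$.
\end{enumerate}
\end{thm}

Thus the poset of closed faces is the same for all regular $\intc$.

\begin{introremark}
Theorem \ref{thm:intro:faces} is false for general permissible $\intc$ (Example \ref{xmp:irregular}), and we do not classify the faces for irregular $\intc$. As in \cite{KMMR}, the initial seed is always a zigzag; cyclic seeds are not treated.
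\end{introremark}

Several of our tools have antecedents. The polygon with an upper and a lower chain is a continuous form of the one in \cite{R06,HL07}. Intervals with all four types of ends appear in the cluster theory of \cite{IRT22}, and Rock \cite{Rock} models them by arcs with doubled endpoints; his crossing rule differs from ours. That finite sets of light rays give finite associahedra was observed in \cite{AHST22}, and Lemma \ref{lem:finite} is a form of the finite theorem of \cite{ABHY18,BMDMTY24}, reproved here for convenience. The formula for $\Phi_\A$ is an analogue of Loday's formula \cite{L04} and of the description of the vertices of Harder--Narasimhan polytopes by torsion submodules \cite{BKT14}.

\subsection{Outline}
Section \ref{sec:polygon} constructs the polygon of a zigzag. Section \ref{sec:solutions} proves Theorem \ref{thm:intro:solutions}. In Section \ref{sec:completed} we extend solutions to all chords. Section \ref{sec:faces} proves Theorem \ref{thm:intro:faces} and ends with two examples.

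\subsection{Setting and notation}
The indecomposables of $\mathcal D$, which we simply call \emph{objects}, are the points $(x,y)$ with $|y|<\frac\pi2$. We put $L=2\pi$ and use the coordinates $u=x-y$ and $v=x+y+\pi$, in which all lengths and areas are measured. The closed strip is $0\le v-u\le L$, and $(u,v)[1]=(v,u+L)$. The \emph{tilting rectangles} are the sets
\[
[u,u']\times[v,v'],\qquad u<u'\le v<v'\le u+L .
\]
The left, right, top, and bottom corners are $(u,v)$, $(u',v')$, $(u,v')$, and $(u',v)$.

The closure of a \emph{zigzag} $\mathcal Z$ is a path $z(t)=(a(t),b(t))$, $0\le t\le L$, with $b(t)-a(t)=t$. There are \emph{breaks} $0=t_0<\dots<t_n=L$ such that, on the intervals between them, alternately $a$ or $b$ is constant. So $a$ is nonincreasing and $b$ is nondecreasing. Put $p=a(0)$ and $q=a(L)$. Let $\Cb$ be the closed region of the closed strip between $\mathcal Z$ and $\mathcal Z[1]$. The objects of $\CZ$ are the points of $\Cb$ off the boundary of the strip. Two of them are \emph{incompatible} if they are the left and right corners of a tilting rectangle. A \emph{$\TT$-cluster} is a maximal set of pairwise compatible objects of $\CZ$.

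The function $\intc$ is positive on $\CZ$ and \emph{permissible}, that is, integrable on each tilting rectangle. Let $\mu$ be the measure $\intc\,dx\,dy$ on $\Cb$. It need not be finite, and its null sets are the sets of area zero. A \emph{solution} is a function $\Phi:\Cb\to\R_{\ge0}$ that vanishes on the boundary of the strip and satisfies
\begin{equation}\label{eq:mesh}
\Phi(X)+\Phi(X')=\Phi(Y)+\Phi(Y')+\mu(\Diamond)
\end{equation}
for every tilting rectangle $\Diamond\subseteq\Cb$ with left and right corners $X,X'$ and other corners $Y,Y'$. The set of solutions is $\UZc$, with the topology of pointwise convergence. In \cite{KMMR} solutions are defined on all of $\mathcal D$. This is equivalent: every function on $\mathcal Z$ extends uniquely to a function on $\mathcal D$ satisfying \eqref{eq:mesh} \cite[Proposition 3.24]{KMMR}, and our solutions are determined on $\mathcal Z$ (Corollary \ref{cor:bounded}).

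A \emph{face} is a convex subset of $\UZc$ that contains every segment of $\UZc$ whose relative interior it meets. A \emph{vertex} is an extreme point, and an \emph{edge} is a face that is a nontrivial segment. An \emph{affine form} is a constant plus a finite linear combination of coordinates. We write $\F(B)$ for the set of solutions vanishing on a set $B$.

\section{The polygon of a zigzag}\label{sec:polygon}

\subsection{Chords}
Let $P=\{t^-,t^+\mid 0\le t\le L\}$, ordered by $s^\pm\prec t^\pm$ for $s<t$ and by $t^-\prec t^+$. Write $|t^\pm|=t$. The order topology on $P$ is compact. Put $\west=0^-$ and $\east=L^+$. Every other element lies in exactly one interval $[t_{k-1}^+,t_k^-]$. We call it \emph{lower} if $b$ increases on $[t_{k-1},t_k]$, and \emph{upper} otherwise.

We order $P$ cyclically as follows: first $\west$, then the lower vertices in increasing order, then $\east$, then the upper vertices in decreasing order. Any finite subset of $P$ can be drawn as a strictly convex polygon with this cyclic order, in such a way that the abscissa increases with $\prec$.

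\begin{definition}
A \emph{chord} is a pair $ij$ of vertices of $P$ with $i\prec j$. We identify it with the nonempty interval $\{t\mid i\preceq t^-,\ t^+\preceq j\}$. For example, $s^-t^+=[s,t]$ and $s^-t^-=[s,t)$. Chords of the form $[s,t]$ are \emph{closed}. A chord is a \emph{side} if its ends are cyclic neighbours, and a \emph{diagonal} otherwise. Two chords \emph{cross} if their four ends are distinct and alternate in the cyclic order.
\end{definition}

The \emph{position} of $ij$ is the point $(\alpha(i),\beta(j))$, where $\alpha(\west)=p$, $\beta(\east)=q+L$, and
\[
\alpha(i)=\begin{cases} b(|i|)& i\text{ lower},\\ a(|i|)& i\text{ upper},\end{cases}
\qquad
\beta(j)=\begin{cases} b(|j|)& j\text{ lower},\\ a(|j|)+L& j\text{ upper}.\end{cases}
\]
Cutting the cyclic order at $\east$ gives a linear order $<_\alpha$ on $P\setminus\{\east\}$, and cutting it at $\west$ gives a linear order $<_\beta$ on $P\setminus\{\west\}$. The functions $\alpha$ and $\beta$ are continuous, and nondecreasing for the respective orders.

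There are two symmetries: we may exchange lower and upper vertices, or reverse $\prec$. Each gives the polygon of another zigzag. They act on positions by $(u,v)\mapsto(-u,L-v)$ and $(u,v)\mapsto(-v,-u)$.

For $t\in[0,L]$, the sets $P_t^-=\{i\preceq t^-\}$ and $P_t^+=\{j\succeq t^+\}$ are complementary arcs of the cyclic order. The chords containing $t$ are those that join the two arcs. Their positions lie in
\[
R_t=[a(t),b(t)]\times[b(t),a(t)+L].
\]
For $0<t<L$, this is the tilting rectangle with left corner $z(t)$ and right corner $z(t)[1]$. The drawing shows that chords which are disjoint as intervals do not cross. Hence \emph{two chords cross if and only if they have a common point and can be named $ij$ and $i'j'$ with $i<_\alpha i'$ and $j<_\beta j'$}. In this case their \emph{resolution} is the pair $ij'$, $i'j$, and their \emph{rectangle} is $[\alpha(i),\alpha(i')]\times[\beta(j),\beta(j')]$.

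\begin{lemma}\label{lem:quad}
Let $X$ and $X'$ cross, and let $Y$ be a side of the quadrilateral with diagonals $X$ and $X'$. Every chord crossing $Y$ crosses $X$ or $X'$. In particular, if $X'$ belongs to a finite noncrossing set $B$, then $Y$ crosses fewer members of $B$ than $X$ does.
\end{lemma}
\begin{proof}
Name the vertices $1,2,3,4$ cyclically, with $Y$ joining $1$ and $2$. A chord crossing $Y$ has one end in the open arc $(1,2)$. Its other end lies in the open arc $(2,4)$ or in the open arc $(3,1)$, so it crosses one of the diagonals. For the last claim, note that $X'$ crosses $X$ but not $Y$.
\end{proof}

\subsection{Objects as closed chords}

\begin{proposition}\label{prop:dictionary}
Position is a bijection from the closed chords to $\Cb$, and a closed chord contains $t$ if and only if its position is in $R_t$. All sides are closed, and they correspond to the points on the boundary of the strip. Two closed chords cross if and only if their positions are the left and right corners of a tilting rectangle. Their resolution then gives the other two corners.
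\end{proposition}
\begin{proof}
The intervals $[a(t),b(t)]$ grow from $\{p\}$ to $[q,q+L]$, and $\alpha(s^-)$ is the one point that enters at time $s$. The intervals $[b(t),a(t)+L]$ shrink from $[p,p+L]$ to $\{q+L\}$, and $\beta(s^+)$ is the one point that is last present at time $s$. So position is a bijection from the closed chords to $\bigcup_tR_t$, and the claim about $R_t$ holds.

Each $R_t$ lies in $\Cb$. Conversely, a point of $\Cb$ lies in $[q,q+L]\times[p,p+L]$, so it is $(u,v)=(\alpha(s^-),\beta(s'^+))$ for some $s,s'$. If $s'<t<s$, then $u\notin[a(t),b(t)]$ and $v\notin[b(t),a(t)+L]$. The four resulting cases place $(u,v)$ strictly left of $\mathcal Z$, strictly right of $\mathcal Z[1]$, or outside the strip. Hence $s\le s'$.

The first and last vertices of $P_t^-$ have the form $s^-$, and those of $P_t^+$ have the form $s^+$, where $s$ is $t$ or a break. The four closed chords joining them are the corners of $R_t$. The sides containing $t$ give the top and bottom corners, and these are the only points of $R_t$ on the boundary of the strip.

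If two closed chords cross, their rectangle is nondegenerate and lies in some $R_t$, so it is a tilting rectangle. Conversely, let their positions satisfy $u<u'\le v<v'\le u+L$. It suffices to show that the chords meet. If not, choose $t$ strictly between them. If the first chord precedes $t$, then $u\in[a(t),b(t)]$ and $v'\in[b(t),a(t)+L]$, while $u'$ and $v$ are outside these intervals. This gives $v<b(t)<u'$, a contradiction. If the second chord precedes $t$, we get in the same way $u<a(t)$ and $v'>a(t)+L$, again a contradiction.
\end{proof}

From now on we identify the objects of $\CZ$ with the closed diagonals. A solution is then a nonnegative function on closed chords that vanishes on the sides and satisfies \eqref{eq:mesh} for each crossing pair $X,X'$, with resolution $Y,Y'$ and rectangle $\Diamond$.

\begin{lemma}\label{lem:chain}
Let $B$ be a noncrossing set of chords and $0<t<L$. The members of $B$ containing $t$, together with the two sides containing $t$, form a chain for the order in which $ij$ precedes $i'j'$ when $i\le_\alpha i'$ and $j\ge_\beta j'$. If $ij$ and $i'j'$ are consecutive in this chain, then $ij'$ and $i'j$ cross no member of $B$.
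\end{lemma}
\begin{proof}
Two chords containing $t$ are comparable exactly when they do not cross. This proves the first claim. The chords $ij'$ and $i'j$ are comparable with every member of the chain. Any other member of $B$ has both ends in one of the arcs $P_t^\pm$. Whether it crosses a chord containing $t$ depends only on the end of that chord in the same arc, and it crosses neither $ij$ nor $i'j'$.
\end{proof}

\subsection{Grids}
A \emph{grid} is a finite set $S\subset[0,L]$ containing the breaks. Let $\|S\|$ be the largest distance between consecutive points. The \emph{blocks} of $S$ are $\{\west\}$, $\{\east\}$, and the sets $[s^+,s'^-]$ for consecutive $s<s'$ in $S$. They are compact open arcs, and as $S$ varies they form a basis for the topology of $P$. Collapsing each block to a point gives a polygon $P_S$ with $|S|+1$ vertices.

A chord $X$ meets $S$ exactly when its ends are in different blocks. Its \emph{rounding} is then
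\[
X^S=[\min(X\cap S),\max(X\cap S)],
\]
whose ends are in the same two blocks. We write $B^S$ for the set of roundings of those members of $B$ that meet $S$. The \emph{$S$-chords} are the $[s,s']$ with $s\le s'$ in $S$. There is exactly one for each pair of blocks, and this identifies them with the chords of $P_S$, preserving sides and crossings. The following facts are immediate.
\begin{itemize}
\item If $X^S$ and $X'^S$ cross, then so do $X$ and $X'$.
\item If $X$ and $X'$ cross, then so do $X^S$ and $X'^S$ for all large $S$, and rounding commutes with resolution. In particular, crossing is an open condition in $P\times P$.
\item The positions of two chords with the same rounding differ by at most $\|S\|$ in each coordinate.
\end{itemize}

\begin{lemma}\label{lem:lift}
Let $B$ be a finite noncrossing set of chords, and let $D\supseteq B^S$ be a noncrossing set of $S$-chords. There is a finite noncrossing set $B'\supseteq B$ with $B'^S=D$.
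\end{lemma}
\begin{proof}
It suffices to add one chord at a time. Let $d\in D$ join the blocks $I$ and $J$. Choose $X$ with $X^S=d$ crossing as few members of $B$ as possible, and suppose it crosses $E\in B$. Since $d$ crosses no member of $B^S$, some end of $E$ lies in $I\cup J$, say in $I$. Replace the end of $X$ in $I$ by this end. The new chord has the same rounding and crosses fewer members of $B$, by Lemma \ref{lem:quad}. This is a contradiction.
\end{proof}

\section{Solutions}\label{sec:solutions}

In this section $\intc$ is an arbitrary positive permissible function.

\subsection{Existence}
Let $\mathbb E_S$ be the affine space of real functions on the $S$-chords that vanish on the sides and satisfy \eqref{eq:mesh} for all crossing pairs of $S$-chords. Let $\mathbb U_S$ be the set of its nonnegative elements. By \eqref{eq:mesh}, the zeros of an element of $\mathbb U_S$ are noncrossing.

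\begin{lemma}\label{lem:finite}
Let $T$ be the set of diagonals of a triangulation of $P_S$. Restriction to $T$ is a bijection $\mathbb E_S\to\R^T$. The element vanishing on $T$ is positive on all other diagonals.
\end{lemma}
\begin{proof}
Let $\nu$ be the restriction of $\mu$ to $\bigcup_{t\in S}R_t$, a finite measure. For $g,h:S\to\R$, consider the function
\[
[s,s']\longmapsto \nu\bigl((-\infty,\alpha(s^-)]\times(-\infty,\beta(s'^+)]\bigr)+g(s')-h(s).
\]
It satisfies \eqref{eq:mesh}, since the rectangle of two crossing $S$-chords lies in some $R_t$ with $t\in S$. These functions form an affine space of dimension $2|S|-1$.

Let $\Phi$ be any function on $S$-chords satisfying \eqref{eq:mesh}. A diagonal $X\notin T$ crosses some $X'\in T$. By Lemma \ref{lem:quad}, the two chords of the resolution cross fewer members of $T$ than $X$ does. By induction, $\Phi$ is determined by its values on $T$ and on the sides. There are $2|S|-1$ of these chords, so their values can be prescribed freely. If they are all zero, the same induction gives $\Phi(X)\ge\mu(\Diamond)>0$.
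\end{proof}

\begin{corollary}\label{cor:bounded}
Every affine form is, on $\UZc$, an affine function of finitely many coordinates $\Phi(z(t))$. For each closed chord $X$ there is a number $\xi_X$ such that $\Phi(X)\le\xi_X$ whenever $X$ is an $S$-chord and $\Phi\in\mathbb U_S$. In particular, $\UZc$ is compact.
\end{corollary}
\begin{proof}
Let $S_0$ be the smallest grid for which $X$ is an $S_0$-chord. The objects $z(t)$ with $t\in S_0\setminus\{0,L\}$ are $|S_0|-2$ noncrossing diagonals, so they triangulate $P_{S_0}$. By Lemma \ref{lem:finite}, $\Phi(X)$ is a fixed affine function of their values. These values are bounded, because
\begin{equation}\label{eq:shift}
\Phi(z(t))+\Phi(z(t)[1])=\mu(R_t).
\end{equation}
Finally, $\UZc$ is closed in $\prod_X[0,\xi_X]$.
\end{proof}

\begin{theorem}\label{thm:existence}
For every set $B$ of pairwise compatible objects, $\F(B)$ is a nonempty closed face of $\UZc$.
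\end{theorem}
\begin{proof}
It is a closed face because the coordinates are continuous and nonnegative. For a grid $S$, let $K_S\subseteq\prod_X[0,\xi_X]$ be the set of functions that restrict to an element of $\mathbb U_S$ and vanish on the $S$-chords in $B$. Those chords extend to a triangulation of $P_S$. So $K_S$ is nonempty, by Lemma \ref{lem:finite} and Corollary \ref{cor:bounded}. The sets $K_S$ are compact and decrease as $S$ grows. Their intersection, which is $\F(B)$, is therefore nonempty.
\end{proof}

\begin{proposition}\label{prop:fan}
On $\UZc$, every affine form $\lambda$ has a unique expression
\[
\lambda(\Phi)=\kappa+\sum_{X\in B}r_X\Phi(X),
\]
with $B$ a finite compatible set of objects and all $r_X>0$. It attains its minimum exactly on $\F(B)$.
\end{proposition}
\begin{proof}
Choose $S$ so that $\lambda$ involves only $S$-chords. A vertex of the polytope $\mathbb U_S$ vanishes on at least $\dim\mathbb E_S=|S|-2$ diagonals, hence on a triangulation $T$. By Lemma \ref{lem:finite}, near this vertex $\mathbb U_S$ is the nonnegative orthant of $\R^T$. Taking a vertex that minimizes $\lambda$ gives the expression, and the last claim follows from Theorem \ref{thm:existence}.

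That theorem also shows that every vertex of $\mathbb U_S$ extends to a solution, so restriction $\UZc\to\mathbb U_S$ is onto. Take $S$ large enough for two given expressions. The description by orthants shows that the minimizing face of $\mathbb U_S$ determines $B$. It also shows that the coordinates indexed by $B$ are affinely independent. Hence the two expressions agree.
\end{proof}

\begin{remark}
The vectors $g_{\mathcal Z}(X)$ of \cite{KMMR} are defined by the undeformed relations, starting from unit vectors on $\mathcal Z$. Thus $\Phi(X)-\langle g_{\mathcal Z}(X),\Phi|_{\mathcal Z}\rangle$ is constant on $\UZc$. So Proposition \ref{prop:fan} says that the cones of finite compatible sets form a complete simplicial fan in the space of finitely supported vectors. This is the inner normal fan of the projection of $\UZc$ to $\prod_{\mathcal Z}\R$. By \eqref{eq:shift}, it is the outer normal fan of the projection to $\prod_{\mathcal Z[1]}\R$.
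\end{remark}

\subsection{Uniqueness}

\begin{definition}\label{def:window}
Let $B$ be a set of chords and $0<t<L$. As $ij$ runs over the members of $B$ containing $t$, put
\[
B_t^\downarrow=\bigcup\,[a(t),\alpha(i)]\times[b(t),\beta(j)],\qquad
B_t^\uparrow=\bigcup\,[\alpha(i),b(t)]\times[\beta(j),a(t)+L].
\]
A \emph{window} of $B$ at $t$ is a tilting rectangle $[u,u']\times[v,v']\subseteq R_t$ whose interior misses both sets. Equivalently, each such $ij$ is either \emph{above} the rectangle, meaning $\alpha(i)\le u$ and $\beta(j)\ge v'$, or \emph{below} it, meaning $\alpha(i)\ge u'$ and $\beta(j)\le v$.
\end{definition}

Each of $B_t^\downarrow$ and $B_t^\uparrow$ is bounded by the sides of $R_t$ and a monotone curve, so its boundary has area zero. Its interior is covered by countably many of the defining rectangles, so its measure is the supremum over finite subsets of $B$. If $B$ is noncrossing, the two sets have disjoint interiors.

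\begin{theorem}\label{thm:range}
Let $B$ be a set of pairwise compatible objects and $0<t<L$. Then
\[
\{\Phi(z(t))\mid\Phi\in\F(B)\}=\bigl[\mu(B_t^\downarrow),\ \mu(R_t)-\mu(B_t^\uparrow)\bigr].
\]
The face $\F(B)$ is a single point if and only if $B$ has no window.
\end{theorem}
\begin{proof}
First let $B$ be finite, and let $i_0j_0,\dots,i_mj_m$ be the chain of Lemma \ref{lem:chain}. Then $i_0j_0$ and $i_mj_m$ are sides, and $i_0j_m=z(t)$. For $1\le k\le m$ and $\Phi\in\UZc$, we have
\[
\Phi(i_{k-1}j_m)+\Phi(i_kj_k)=\Phi(i_{k-1}j_k)+\Phi(i_kj_m)+\mu\bigl([\alpha(i_{k-1}),\alpha(i_k)]\times[b(t),\beta(j_k)]\bigr).
\]
This is trivial if $i_{k-1}=i_k$ or $j_k=j_m$, and otherwise it is \eqref{eq:mesh}. The rectangles tile $B_t^\downarrow$ up to a null set. Summing over $k$ gives, for $\Phi\in\F(B)$,
\[
\Phi(z(t))=\mu(B_t^\downarrow)+\sum_{k=1}^m\Phi(i_{k-1}j_k).
\]
The chords $i_{k-1}j_k$ do not cross each other, and by Lemma \ref{lem:chain} they cross no member of $B$. By Theorem \ref{thm:existence}, some $\Phi\in\F(B)$ vanishes on all of them. So the minimum of $\Phi(z(t))$ on $\F(B)$ is $\mu(B_t^\downarrow)$.

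For infinite $B$, compactness shows that the minimum on $\F(B)$ is the supremum of the minima on $\F(B_0)$, over finite $B_0\subseteq B$. This is again $\mu(B_t^\downarrow)$. Symmetrically, the minimum of $\Phi(z(t)[1])$ is $\mu(B_t^\uparrow)$. The formula now follows from \eqref{eq:shift} and convexity.

The length of the interval is the measure of $R_t\setminus(B_t^\downarrow\cup B_t^\uparrow)$. This is positive exactly when that set has an interior point, that is, when $B$ has a window at $t$. Since solutions are determined on $\mathcal Z$, the last claim follows.
\end{proof}

\begin{example}\label{xmp:window}
Let $\mathcal Z$ be any zigzag. By symmetry, assume that $b$ increases between two consecutive breaks, and choose $s_0<s_1<s_2<s_3$ strictly between them. The objects
\[
[s_0,s_1],\qquad [s_2,s_3],\qquad [s_1+\e,s_2-\e]\quad\bigl(0<\e<\tfrac12(s_2-s_1)\bigr)
\]
are pairwise compatible. Let $\mathcal T$ be any $\TT$-cluster containing them.

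Fix $t\in(s_1,s_2)$, and let $[s,s']\in\mathcal T$ contain $t$. If exactly one of $s,s'$ were in $(s_1,s_2)$, then $[s,s']$ would cross $[s_1+\e,s_2-\e]$ for small $\e$. If neither is, then compatibility with $[s_0,s_1]$ and $[s_2,s_3]$ forces $s\le s_0$ and $s'\ge s_3$. So either $s_1<s\le s'<s_2$, or $s\le s_0$ and $s'\ge s_3$. These chords are respectively below and above the rectangle
\[
[b(s_0),b(s_1)]\times[b(s_2),b(s_3)],
\]
which is therefore a window. Thus $\mathcal T$ has infinitely many solutions, for every $\intc$.
\end{example}

A face with one point is a vertex, so the proof of Theorem \ref{thm:intro:solutions} is complete.

\section{Completed clusters}\label{sec:completed}

\subsection{Extending solutions}

\begin{definition}\label{def:regular}
Let $\omega(\delta)$ be the supremum of $\mu(\Diamond)$ over the tilting rectangles $\Diamond\subseteq\Cb$ having a side of length at most $\delta$. We call $\intc$ \emph{regular} if $\omega(\delta)\to0$ as $\delta\to0$.
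\end{definition}

If $\mu(\Cb)<\infty$, then $\intc$ is regular by absolute continuity of the integral. From here until Example \ref{xmp:irregular}, we assume that $\intc$ is regular. Subdividing rectangles shows that $\omega(L)<\infty$.

\begin{lemma}\label{lem:monotone}
Let $ij$ and $ij'$ be closed chords with $j\prec j'$. Suppose that $j'=\east$, or that $j$ and $j'$ are both lower or both upper. Then every solution satisfies
\[
\Phi(ij)\le\Phi(ij')+\omega(|\beta(j')-\beta(j)|).
\]
The symmetric statement holds for left ends.
\end{lemma}
\begin{proof}
By symmetry, let $j=t^+$ be lower. Let $k$ be the last vertex of $P_t^-$, so that $kj$ is a side. If $i=k$, then $\Phi(ij)=0$. Otherwise $ij$ crosses $kj'$, with resolution $ij'$, $kj$. Then \eqref{eq:mesh} reads $\Phi(ij)+\Phi(kj')=\Phi(ij')+\mu(\Diamond)$, and $\Diamond$ has a side of length $\beta(j')-\beta(j)$.
\end{proof}

\begin{proposition}\label{prop:extension}
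For every solution $\Phi$ and every chord $X$, the limit
\[
\Phi(X):=\lim_S\Phi(X^S)
\]
over the directed set of grids exists. It has the usual value when $X$ is closed, and it is affine in $\Phi$. Moreover:
\begin{enumerate}
\item there is a constant $C$ with $0\le\Phi(X)\le C$ for all $\Phi$ and $X$;
\item $\Phi(X)$ is lower semicontinuous in the pair $(\Phi,X)$;
\item relation \eqref{eq:mesh} holds for every crossing pair of chords.
\end{enumerate}
\end{proposition}
\begin{proof}
For closed $X$, Lemma \ref{lem:monotone} gives $\Phi(X)\le\Phi(\west\east)+2\omega(L)$. So we may take $C=\xi_{\west\east}+2\omega(L)$.

If $X$ meets $S$ and $S\subseteq S'$, the same lemma gives $\Phi(X^S)\le\Phi(X^{S'})+2\omega(\|S\|)$. Hence the limit exists, and
\[
\Phi(X)=\sup_S\bigl(\Phi(X^S)-2\omega(\|S\|)\bigr),
\]
where $S$ runs over the grids meeting $X$. The chords meeting a given $S$ form an open set, on which $X\mapsto X^S$ is locally constant. This proves (2).

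For (3), apply \eqref{eq:mesh} to the roundings and pass to the limit. The rectangles all lie in one $R_t$ and their corners converge, so their measures converge.
\end{proof}

We now use the notation $\F(B)$ for arbitrary sets of chords. By Proposition \ref{prop:extension}, it is always a closed face, possibly empty.

\begin{proposition}\label{prop:noncrossing}
If $B$ is a noncrossing set of chords, then $\F(B)$ is nonempty and the conclusions of Theorem \ref{thm:range} hold for $B$.
\end{proposition}
\begin{proof}
Each $B^S$ is noncrossing, so Theorem \ref{thm:existence} gives $\Phi_S\in\F(B^S)$. Let $\Phi$ be a cluster point of this net. For $X\in B$ we have $X^S\to X$ and $\Phi_S(X^S)=0$. Lower semicontinuity gives $\Phi(X)=0$.

Besides the lemmas on chords, the proof of Theorem \ref{thm:range} used only \eqref{eq:mesh}, nonnegativity, and the fact that $\F(B)$ is compact and nonempty for noncrossing $B$. It therefore applies without change.
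\end{proof}

\subsection{Compatibility}
Two crossing chords that are not both closed may have a rectangle of area zero. Such a crossing does not prevent a solution from vanishing on both.

\begin{definition}\label{def:completed}
Two chords are \emph{incompatible} if they cross and their rectangle has positive area. A \emph{completed cluster} is a maximal set of pairwise compatible chords.
\end{definition}

This extends the compatibility of objects and does not involve $\intc$. By \eqref{eq:mesh}, the chords on which a solution vanishes are pairwise compatible.

\begin{proposition}\label{prop:compatible}
For every finite compatible set $A$ of chords, there is a finite noncrossing set $B$ with $\F(B)=\F(A)$. Consequently $\F(A)\ne\emptyset$ for every compatible set $A$.
\end{proposition}
\begin{proof}
Let $X=ij$ and $X'=i'j'$ cross with a rectangle of area zero. We claim that a chord $E=kl$ compatible with $X$ and $X'$ is compatible with their resolution.

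Suppose not. By symmetry, we may assume that $\alpha(i)=\alpha(i')$ and that $E$ is incompatible with $ij'$, with $\alpha(k)<\alpha(i)$ and $\beta(l)<\beta(j')$. Since $E$ meets $ij'$, we have $k\prec j'$ and $i\prec l$. If $i'\prec l$, then $E$ meets $X'$ and is incompatible with it. So
\[
i\prec l\preceq i'\prec j,j'.
\]
In particular $E$ meets $X$. We reach a contradiction by showing that $\beta(l)<\beta(j)$.

Put $s=|i'|$. Since $k\prec i'$ and $\alpha(k)<\alpha(i')$, the vertex $i'$ is lower. Since $l\prec j'$ and $\beta(l)<\beta(j')$, the vertex $l$ is lower. Now $b(s)=\alpha(i')=\alpha(i)\le b(|i|)$ and $i\prec i'$. This rules out $i'=s^-$, for then $|i|<s$ and $b$ would be strictly increasing just before $s$. Hence $i'=s^+$, so $|j|>s$ and $b$ is strictly increasing just after $s$. Therefore
\[
\beta(l)=b(|l|)\le b(s)<b(|j|)\le\beta(j),
\]
and the claim is proved.

Now regard $A$ as a list, and draw the ends of its members as a convex polygon. As long as two members cross, replace them by their resolution. By the claim, the list stays compatible. By \eqref{eq:mesh}, the sum of the values of any solution on the list is unchanged. The total Euclidean length decreases, so the process stops at a noncrossing set $B$ with $\F(B)=\F(A)$. The last assertion follows from Proposition \ref{prop:noncrossing} and compactness.
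\end{proof}

\subsection{Triangulations}
A \emph{triangulation} of $P$ is a maximal noncrossing set of chords.

\begin{proposition}\label{prop:triangulation}
Each triangulation $T$ of $P$ has a unique solution $\Phi_T$. For every affine form $\lambda$ and every $\e>0$, there is a grid $S$ such that any two triangulations with $T^S\subseteq T'^S$ satisfy
\[
|\lambda(\Phi_T)-\lambda(\Phi_{T'})|<\e .
\]
\end{proposition}
\begin{proof}
The set $T$ is closed in the space of chords, because it is maximal and crossing is an open condition. Suppose it has a window at $t$. The members of $T$ containing $t$ form a compact chain. It splits into two closed parts, above and below the window, and each part contains a side. Let $ij$ be the last chord above and $i'j'$ the first below. By Lemma \ref{lem:chain} and maximality, $ij'\in T$. But $ij'$ is neither above nor below the window. So $T$ has no window, and Proposition \ref{prop:noncrossing} gives a unique solution, with
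\[
\Phi_T(z(t))=\mu(T_t^\downarrow)=\mu(R_t)-\mu(T_t^\uparrow).
\]

For the second claim, by Corollary \ref{cor:bounded} it suffices to treat $\lambda(\Phi)=\Phi(z(t))$ for all sufficiently large grids. Let $t\in S$ and $T^S\subseteq T'^S$. Each member of $T$ containing $t$ has the same rounding as a member of $T'$ containing $t$. So $T_t^\downarrow\setminus T_t'^\downarrow$ meets each line $v-u=\text{const}$ in a segment along which $u$ varies by at most $\|S\|$. Its area is thus at most $L\|S\|$, and the same holds for $T_t^\uparrow\setminus T_t'^\uparrow$. As $\intc$ is integrable on $R_t$, both sets have measure less than $\e$ once $\|S\|$ is small. The two formulas above now bound the difference in both directions.
\end{proof}

\begin{lemma}\label{lem:minimum}
Let $B$ be a finite noncrossing set of chords and $\lambda$ an affine form. There is a triangulation $T\supseteq B$ such that $\Phi_T$ minimizes $\lambda$ on $\F(B)$.
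\end{lemma}
\begin{proof}
By Proposition \ref{prop:fan}, $\lambda$ is a constant plus a finite sum $\sum r_X\Phi(X)$ with $r_X\ge0$. Suppose some $X$ crosses a member of $B$. On $\F(B)$, relation \eqref{eq:mesh} lets us replace $X$ by the two chords of the resolution, at the cost of changing the constant. These cross fewer members of $B$, by Lemma \ref{lem:quad}. So we may assume that no $X$ crosses a member of $B$.

Draw the set $Q$ of ends of these $X$ as a convex polygon. Consider the nonnegative weights $r$, supported on the chords of $Q$ that cross no member of $B$, which have the present total and for which $\lambda-\sum r_X\Phi(X)$ is constant on $\F(B)$. They form a nonempty compact set. Choose one that minimizes $\sum r_X\operatorname{length}(X)$.

If two chords of its support crossed, we could move some weight from them to their resolution. This is allowed by \eqref{eq:mesh} and Lemma \ref{lem:quad}, and it would decrease the sum. So the support and $B$ together are noncrossing. Any triangulation containing both has the required property.
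\end{proof}

\section{Faces}\label{sec:faces}

\subsection{The classification}
For a nonempty set $\G\subseteq\UZc$, let $\V(\G)$ be the set of chords on which every element of $\G$ vanishes. The main step is to show that these chords cut out every closed face.

\begin{theorem}\label{thm:cut}
Every nonempty closed face $\G$ of $\UZc$ equals $\F(\V(\G))$.
\end{theorem}
\begin{proof}
Put $A=\V(\G)$, and suppose that there is $\Phi_0\in\F(A)\setminus\G$. By the Hahn--Banach theorem there is an affine form $\lambda$ with $\lambda(\Phi_0)=0$ and $\lambda>1$ on $\G$. Let $S$ be the grid given by Proposition \ref{prop:triangulation} for $\lambda$ and $\e=1$.

\emph{Step 1: a point of $\G$ whose small values lie near $A$.}
A \emph{lift} of a set $D$ of $S$-chords is a noncrossing family $(X_d)_{d\in D}$ with $X_d^S=d$. The lifts of $D$ form a closed subset of a finite product of blocks, so they form a compact space. Call $D$ \emph{bad} if none of its lifts is contained in $A$.

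Given a lift of a bad set, some element of $\G$ is positive on one of its members. By lower semicontinuity, that element is bounded away from zero on all nearby chords. There are finitely many $D$, so by compactness finitely many elements of $\G$ suffice for all lifts of all bad sets. Let $\Phi^*\in\G$ be their average, or any element of $\G$ if there are no such lifts. Then there is $\eta>0$ such that every lift of a bad set has a member $X$ with $\Phi^*(X)>\eta$.

\emph{Step 2: a finite noncrossing set $B$ with $\Phi^*<\eta$ on $B$ and $\lambda>1$ on $\F(B)$.}
Choose $N>\max(1,C/\eta)$, with $C$ as in Proposition \ref{prop:extension}. If a solution $\Phi$ satisfies $\Phi\le N\Phi^*$ on all objects, then $\Phi'=(N\Phi^*-\Phi)/(N-1)$ is also a solution, and
\[
\Phi^*=\tfrac1N\Phi+\tfrac{N-1}N\Phi'.
\]
Since $\G$ is a face, $\Phi\in\G$, and so $\lambda(\Phi)>1$. By compactness, there is a grid $S'$ such that $\lambda>1$ on the set
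\[
K=\{\Phi\in\UZc\mid \Phi\le N\Phi^*\text{ on all $S'$-chords}\}.
\]
This set is compact and contains $\Phi^*$. Let $\Psi$ minimize $\lambda$ on $K$, and let $B$ be the set of $S'$-chords on which $\Psi=N\Phi^*$.

The function $(N\Phi^*-\Psi)/(N-1)$ restricts to an element of $\mathbb U_{S'}$ vanishing on $B$, so $B$ is noncrossing. On $B$ we have $\Phi^*\le C/N<\eta$. If $\Phi\in\F(B)$, then $(1-\theta)\Psi+\theta\Phi\in K$ for small $\theta>0$, because only finitely many inequalities define $K$. Hence $\lambda(\Phi)\ge\lambda(\Psi)>1$.

\emph{Step 3: the contradiction.}
The set $B$ contains a lift of $B^S$, and $\Phi^*<\eta$ on this lift. By Step 1, $B^S$ is not bad, so it has a lift $B_0\subseteq A$. As $\Phi_0\in\F(B_0)$, Lemma \ref{lem:minimum} gives a triangulation $T\supseteq B_0$ with $\lambda(\Phi_T)\le0$.

Now $B^S=B_0^S\subseteq T^S$. By Lemma \ref{lem:lift}, there is a triangulation $T'\supseteq B$ with $T^S\subseteq T'^S$. The choice of $S$ gives $\lambda(\Phi_{T'})<1$. But $\Phi_{T'}\in\F(B)$, which contradicts Step 2.
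\end{proof}

\begin{theorem}\label{thm:faces}
Each completed cluster $\A$ has a unique solution $\Phi_\A$, and
\begin{equation}\label{eq:vertex}
\Phi_\A(z(t))=\mu(\A_t^\downarrow)\qquad(0<t<L).
\end{equation}
The map $\A\mapsto\Phi_\A$ is a bijection from the completed clusters to the vertices of $\UZc$. The maps $\V$ and $\F$ are mutually inverse, order-reversing bijections between the nonempty closed faces and the intersections of nonempty families of completed clusters.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:compatible}, $\F(\A)$ is a nonempty closed face. By the Krein--Milman theorem it contains a vertex $\Phi$. The set $\V(\{\Phi\})$ is compatible and contains $\A$, so it equals $\A$. Theorem \ref{thm:cut} gives $\F(\A)=\{\Phi\}$. This defines $\Phi_\A$ and shows that it determines $\A$.

Conversely, let $\Phi$ be a vertex, and extend $\V(\{\Phi\})$ to a completed cluster $\A$. By Theorem \ref{thm:cut}, $\F(\A)\subseteq\{\Phi\}$. So $\Phi=\Phi_\A$.

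To prove \eqref{eq:vertex}, let $A\subseteq\A$ be finite, and take a noncrossing set $B$ with $\F(B)=\F(A)$. Then $\Phi_\A$ vanishes on $B$, so $B\subseteq\A$. By Proposition \ref{prop:noncrossing}, the minimum of $\Phi(z(t))$ on $\F(A)$ is $\mu(B_t^\downarrow)\le\mu(\A_t^\downarrow)$. Compactness gives $\Phi_\A(z(t))\le\mu(\A_t^\downarrow)$, and symmetrically $\Phi_\A(z(t)[1])\le\mu(\A_t^\uparrow)$. Since $\A$ is compatible, $\A_t^\downarrow$ and $\A_t^\uparrow$ have disjoint interiors. So \eqref{eq:shift} forces equality in both bounds.

A nonempty closed face $\G$ is the closed convex hull of its vertices, and the solutions vanishing on a given chord form a closed convex set. Hence $\V(\G)$ is the intersection of the $\A$ with $\Phi_\A\in\G$. Moreover $\F(\V(\G))=\G$ by Theorem \ref{thm:cut}. Finally, if $A$ is the intersection of completed clusters $\A_k$, then $\F(A)$ contains every $\Phi_{\A_k}$. This gives $\V(\F(A))=A$.
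\end{proof}

\begin{corollary}\label{cor:edges}
For any compatible set $A$ of chords, $\F(A)$ is the closed convex hull of the $\Phi_\A$ with $\A\supseteq A$. In particular, a $\TT$-cluster has a unique solution if and only if it lies in exactly one completed cluster.

The smallest closed face containing two distinct vertices $\Phi_\A$ and $\Phi_{\A'}$ is $\F(\A\cap\A')$. It is an edge if and only if no third completed cluster contains $\A\cap\A'$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:faces} and the Krein--Milman theorem. If a closed face $\G$ contains both vertices, then $\V(\G)\subseteq\A\cap\A'$, so $\G\supseteq\F(\A\cap\A')$. A closed face is an edge exactly when it has two vertices.
\end{proof}

\subsection{Two examples}
The first example shows that the completion is needed.

\begin{example}\label{xmp:dyadic}
Let $\mathcal Z$ be any zigzag. By symmetry, assume that $b$ increases between two consecutive breaks, and choose $r<r'$ strictly between them. Let $m$ be their midpoint. The half-open intervals obtained from $[r,r')$ by repeated halving are noncrossing. Let $\A$ be a completed cluster containing them.

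Let $[s,s']\in\A$ be an object. We cannot have $s'\in[r,r')$. Otherwise $s<s'$, and $[s,s']$ would be incompatible with a sufficiently short one of these intervals containing $s'$. We cannot have $s\in(r,m)$ either, since then $s'\ge r'$ and $[s,s']$ would be incompatible with $[r,m)$.

So an object contained in $(r,m)$ is not in $\A$, although it is compatible with every object in $\A$. Thus the vertex $\Phi_\A$ vanishes on no $\TT$-cluster. By Theorem \ref{thm:existence}, it is also not cut out of $\UZc$ by coordinate hyperplanes.
\end{example}

The second example shows that the regularity hypothesis cannot be removed. Completed clusters and the right side of \eqref{eq:vertex} make sense for every permissible $\intc$, but the resulting solution need not be a vertex.

\begin{example}\label{xmp:irregular}
Take the zigzag $z(t)=(0,t)$, so that $[u,v]$ has position $(u,v)$. Choose $\intc$ so that $\mu$ has density $(1-u)^{-2}$ on $\{0\le u<v<1\}$ and density $1$ elsewhere, with respect to $du\,dv$. This density is bounded on each tilting rectangle, so $\intc$ is permissible.

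Let $\A$ be a completed cluster containing the noncrossing chords $[s,1)$ for $0\le s<1$ and $[1,s]$ for $1<s\le L$. These chords alone have no window. So, up to null sets, $\A_t^\downarrow$ is $[0,t]\times[t,1]$ for $t<1$ and $[0,1]\times[t,L]$ for $t\ge1$. Formula \eqref{eq:vertex} prescribes $\Phi(0,t)=t$ for $t<1$ and $\Phi(0,t)=L-t$ for $t\ge1$. Applying \eqref{eq:mesh} to $[0,u]\times[u,v]$ gives the solution
\[
\Phi(u,v)=\begin{cases}
(v-u)/(1-u)& v<1,\\
L-v+u(v-1)& u<1\le v,\\
(u-1)(v-u)& 1\le u.
\end{cases}
\]
Put $h(t)=t$ for $t<1$ and $h(t)=0$ for $t\ge1$. The function $H(u,v)=h(v)-h(u)$ satisfies the undeformed relations and vanishes on the sides. In the three cases, $|H|$ equals $v-u$, $u$, and $0$. In the middle case $\Phi(u,v)\ge u(L-1)\ge u$. So $|H|\le\Phi$ everywhere, and $\Phi+H$ and $\Phi-H$ are distinct solutions. Hence $\Phi$ is not a vertex.
\end{example}

\end{document}
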